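# Closed loops, solvent friction and wave breaking in dendronized polymer dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dendronized polymer is an elastic filament that carries jointed rigid branches along its length. The geometrically exact equations of Gay-Balmaz, Holm, Putkaradze and Ratiu describe it when the branches form a tree and there is no solvent. We extend these equations to branches with closed loops and to a Stokes solvent, and we determine when they have global solutions. For Hookean elasticity the answer depends only on the architecture and mass distribution of the branches, apart from a null set of stiffness matrices. If the branches satisfy an explicit balance condition, strong solutions exist for all time and for data of any size. Otherwise, the data whose solutions break down within any prescribed time are dense in the energy norm, however strong the friction. The proof rests on a necessary and sufficient condition for large-data regularity of variational wave systems whose speeds have constant multiplicity.

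## 1 Physical and mathematical motivations

The branches of a dendronized polymer have their own inertia and elasticity, and their charges interact with distant parts of the molecule. A wave travelling along the backbone sets the branches in motion, and so changes the medium through which it travels. One would like to know whether a continuum model can follow this process for as long as a change of conformation takes.

Gay-Balmaz, Holm, Putkaradze and Ratiu [1] derived such a model by symmetry reduction on iterated semidirect products, building on the theory of exact geometric rods and charged strands [2, 3]. They identified two restrictions: the branches may not close into loops, and the ambient fluid exerts no friction. They did not study the initial value problem.

Related geometric work has treated covariant reduction [4], strands with rotors [5] and viscous forces on a single rod [6]. The existence results known to us concern rods with one rigid body per cross-section. Rodriguez and Leugering [7] obtained global solutions for small data under boundary feedback. Recently Thys, Boyer, Chitour, Kokkonen, Marx and Moreau [8] proved global well-posedness for large finite-energy data, without nonlocal forces. Their method, which goes back to Tartar, uses constant wave speeds. With movable branches the inertia depends on the conformation, so the speeds vary and the equations are quasilinear.

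This paper removes both restrictions of [1] (§2) and classifies the molecules whose equations are globally solvable. The main result is Theorem 5.2. For the trees of [1], it involves the following condition: *each branch is hinged at its centre of mass, when the masses of its descendants are placed at their joints.* Under this condition all strong solutions are global, for every stiffness matrix. If it fails, then for almost every stiffness matrix an arbitrarily small perturbation of any motion, in the energy norm, produces a singularity in arbitrarily short time. The theorem gives the corresponding alternative for molecules with loops.

**Variational wave systems.** The simplest equation with this type of nonlinearity is $\theta_{tt}=c(\theta)(c(\theta)\theta_s)_s$. Glassey, Hunter and Zheng [9] proved that its derivatives can blow up; see [10] for a dissipative version and [11] for weak solutions. Alì and Hunter [12] distinguished genuinely nonlinear from linearly degenerate waves in variational systems. Huang and Zheng [13] proved global smoothness for a particular liquid crystal system with equal splay and bend constants.

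We show that, for any number of speeds of constant multiplicity, linear degeneracy is necessary and sufficient for global regularity (Theorem 3.4). The proof uses energy fluxes across characteristics, as in [9], and an interaction functional of the kind introduced by Glimm [14] and Bony [15]. For breakdown we combine an inversion of the wave amplitude with Brouwer's theorem.

## 2 Geometry of dendronized polymers with loops

### 2.1 Review of tree-like molecules

Let $s\in I=[0,L]$ be the material coordinate, and let $\|\cdot\|$ be the norm of $L^2(I)$. Each cross-section consists of $N$ rigid *bouquets*. The first is attached to the backbone at $r\in\mathbb R^3$, and each of the others is attached to a parent by a ball joint. If $A_i\in SO(3)$ is the orientation of bouquet $i$, the molecular units lie at
$$x_k=r+\sum_{i=1}^N A_i\eta_{ki}. \tag{2.1}$$
The constant vector $\eta_{ki}$ is the part of the path from $r$ to unit $k$ that lies in bouquet $i$. It is zero if the path avoids that bouquet. Unit $k$ has mass $m_k>0$ per unit length, and each bouquet contains three non-collinear units.

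We regard $q=(A_1,r,A_2,\dots,A_N)$ as an element of $G=SE(3)\times SO(3)^{N-1}$, with Lie algebra $\mathfrak g$, and write $\widehat Wy=W\times y$. The reduced variables are
$$\xi=q^{-1}q_t=(\omega_1,\gamma,\omega_2,\dots,\omega_N),\qquad \Xi=q^{-1}q_s=(\Omega_1,\Gamma,\Omega_2,\dots,\Omega_N),\qquad p_i=A_1^{-1}A_i. \tag{2.2}$$
For a chain of bouquets, $A_i=\Lambda_i\cdots\Lambda_1$ defines an isomorphism from the iterated semidirect product of [1] onto $G$. For $i\ge2$, the convective variables used there are $\omega_i-\omega_{i-1}$, $\Omega_i-\Omega_{i-1}$ and $p_{i-1}^{-1}p_i$.

The Hookean Lagrangian density is
$$\ell=\frac12\sum_k m_k\Big|\gamma+\sum_i p_i(\omega_i\times\eta_{ki})\Big|^2-\frac12K(\Xi-\Xi_0,\Xi-\Xi_0)-V(p). \tag{2.3}$$
Here the *stiffness* $K$ is a positive definite symmetric form on $\mathfrak g$, the natural strain $\Xi_0$ is constant, and $V$ is smooth. We write the first term as $\frac12\mathbb I_q(\xi,\xi)$. Non-collinearity makes $\mathbb I_q$ positive definite.

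### 2.2 Closed loops and solvent friction

**Loops.** Choose a spanning tree of the molecular graph. Each remaining joint identifies two points of the form (2.1), which gives a constraint $\sum_i p_id_i=0$ with constant vectors $d_i$. Moving one of these points inside its bouquet changes the left side by an arbitrary vector. By Sard's theorem, the constraints are therefore independent for almost every placement of the closing joints.

More generally, we let $p=(p_2,\dots,p_N)$ range over any compact connected real-analytic submanifold $S\subset SO(3)^{N-1}$ without boundary, given locally by independent equations $\chi_j(p)=0$. This also covers fixed bond angles. The configuration space of a cross-section is
$$M=\{q\in G:\ p\in S\}=\mathbb R^3\times M_0,\qquad M_0\subset SO(3)^N.$$
We call the data $(S,m_k,\eta_{ki})$ a *molecule*.

**Friction.** We use the bead model of Kirkwood and Riseman [16], with forces spread by a radial Gaussian $\varphi$ as in [17]. The drag $f_k$ and the solvent velocity $u_{\rm fl}$ satisfy
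$$f_k=-\zeta\big(\dot x_k-(\varphi*u_{\rm fl})(x_k)\big),\qquad -\nu\Delta u_{\rm fl}+\nabla p_{\rm fl}=-\sum_k\int_I f_k\,\varphi(\cdot-x_k)\,ds,\qquad \operatorname{div}u_{\rm fl}=0,$$
where $\zeta\ge0$, $\nu>0$, and the solvent is at rest at infinity. The Fourier transform gives $(\varphi*u_{\rm fl})(x_k)=-(\mathcal O_xf)_k$, where
$$(\mathcal O_xf)_k(s)=\sum_m\int_I O\big(x_k(s)-x_m(s')\big)f_m(s')\,ds',\qquad O(x)=\int_{\mathbb R^3}\frac{e^{iy\cdot x}|\widehat\varphi(y)|^2}{(2\pi)^3\nu|y|^2}\Big(\mathrm{Id}-\frac{yy^T}{|y|^2}\Big)dy.$$
This formula shows that $O$ and its derivatives are bounded, and that $\mathcal O_x$ is symmetric and nonnegative on $L^2$. Hence in every conformation
$$f=-\zeta(1+\zeta\mathcal O_x)^{-1}\dot x,\qquad \|f\|\le\zeta\|\dot x\|,\qquad \sum_k\int_I f_k\cdot\dot x_k\,ds\le0. \tag{2.4}$$

**Nonlocal forces.** Let $U_{km}=U_{mk}$ be smooth radial pair potentials, bounded together with their derivatives. Coulomb and Lennard-Jones potentials with softened cores are examples. We fix the charge per unit material length, so the arclength weights allowed in [1] do not appear. The total force on unit $k$ is
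$$F_k(s)=f_k(s)-\sum_m\int_I\nabla U_{km}\big(x_k(s)-x_m(s')\big)\,ds'. \tag{2.5}$$
We have $f=-\zeta\dot x-\zeta\mathcal O_xf$, and the Hilbert–Schmidt norm of $\mathcal O_x-\mathcal O_{\tilde x}$ is at most $C\|x-\tilde x\|$. With the resolvent identity, these facts give
$$|F_k(s)|\le C\big(1+|\dot x(s)|+\|\dot x\|\big),\qquad \|F-\tilde F\|\le C\|\dot x-\dot{\tilde x}\|+C(1+\|\dot x\|)\|x-\tilde x\|. \tag{2.6}$$

### 2.3 Reduced equations of motion

The motion obeys the Lagrange–d'Alembert principle
$$\delta\iint\ell\,ds\,dt+\sum_k\iint F_k\cdot\delta x_k\,ds\,dt=0$$
for variations tangent to $M$. In this subsection $\ell$ may be any smooth function of the variables (2.2). With $\widehat\Sigma_i=A_i^{-1}\delta A_i$ and $\Psi=A_1^{-1}\delta r$, we have
$$\delta\omega_i=\partial_t\Sigma_i+\omega_i\times\Sigma_i,\qquad \delta\gamma=\partial_t\Psi+\omega_1\times\Psi+\gamma\times\Sigma_1,\qquad \delta p_i=p_i\widehat\Sigma_i-\widehat\Sigma_1p_i,$$
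and the analogous formulas for $\delta\Omega_i$ and $\delta\Gamma$.

For a function $\phi(p)$ and $i\ge2$, let $D_i\phi\cdot W$ be its derivative along $p_i\exp(t\widehat W)$. Put $D_1\phi=-\sum_{i\ge2}p_iD_i\phi$, so that $\delta\phi=\sum_iD_i\phi\cdot\Sigma_i$. Integration by parts, with multipliers $\vartheta_j$ for the constraints, yields
$$\begin{aligned}
&(\partial_t+\omega_1\times)\ell_\gamma+(\partial_s+\Omega_1\times)\ell_\Gamma=\sum_kA_1^{-1}F_k,\\
&(\partial_t+\omega_i\times)\ell_{\omega_i}+(\partial_s+\Omega_i\times)\ell_{\Omega_i}+\delta_{i1}(\gamma\times\ell_\gamma+\Gamma\times\ell_\Gamma)\\
&\hspace{9em}=D_i\ell+\sum_j\vartheta_jD_i\chi_j+\sum_k\eta_{ki}\times A_i^{-1}F_k .
\end{aligned}\tag{2.7}$$
Subscripts on $\ell$ denote partial derivatives. The forces $A_i^{-1}F_k$ are invariant under Euclidean motions, because $O(Rx)=RO(x)R^{-1}$. For a chain with no constraints and $\zeta=0$, the principle is that of [1], so (2.7) is equivalent to the $N$-bouquet equations found there.

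**Conservative form.** Since $\sum_iA_iD_i\phi=0$, the multipliers drop out of the total momentum balances:
$$\partial_t(A_1\ell_\gamma)+\partial_s(A_1\ell_\Gamma)=\sum_kF_k,$$
$$\partial_t\Big(\sum_iA_i\ell_{\omega_i}+r\times A_1\ell_\gamma\Big)+\partial_s\Big(\sum_iA_i\ell_{\Omega_i}+r\times A_1\ell_\Gamma\Big)=\sum_kx_k\times F_k .$$

## 3 Regularity for strands with two metrics

### 3.1 Strong solutions

In this section $M=\mathbb R^3\times M_0$, where $M_0$ is any closed connected manifold embedded in a Euclidean space. Let $g=\langle\cdot,\cdot\rangle$ and $h=\langle H\cdot,\cdot\rangle$ be Riemannian metrics, $X$ a vector field and $V$ a function on $M$, all smooth and translation invariant. Consider the density
$$\tfrac12\langle v,v\rangle-\tfrac12\langle Hw,w\rangle-V(q),\qquad v=q_t,\quad w=q_s-X(q).$$
The forces (2.5) act at points $x_k(q)$, where $x_k-r$ is a smooth function on $M_0$.

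The density (2.3) has this form. The metrics are the restrictions of $\mathbb I_q$ and $K$ to $q^{-1}T_qM$, and $q^{-1}X$ is the $K$-orthogonal projection of $\Xi_0$ onto that space. The remaining part of $\Xi_0$ contributes to $V$.

Let $\nabla$ be the Levi-Civita connection of $g$. A variation $Z$ of $q$ changes $w$ by $\nabla_sZ-\nabla_ZX$, so the equations are
$$\nabla_tv-H\nabla_sw=Q(w)+\mathfrak f,\qquad \nabla_tw-\nabla_sv=-\nabla_vX, \tag{3.1}$$
where
$$\langle Q(w),Z\rangle=\langle(\nabla_wH)w,Z\rangle-\tfrac12\langle(\nabla_ZH)w,w\rangle,$$
$$\mathfrak f=(\nabla_XH)w+(\nabla X)^*Hw-\operatorname{grad}V+\sum_k(dx_k)^*F_k.$$

Either the strand is closed (periodic in $s$), or each end is free ($w=0$) or clamped ($v=0$). Data $(q_0,v_0)\in H^2\times H^1$ are *admissible* if they take values in $TM$ and satisfy the boundary conditions. A solution on $[0,T_*)$ is *strong* if its space-time derivatives $\partial q$ and $\partial^2q$ lie in $L^\infty(0,T;L^2)$ for all $T<T_*$. In that case $\partial q$ is continuous.

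By (2.4), the energy
$$E=\int_I\Big(\tfrac12|v|^2+\tfrac12\langle Hw,w\rangle+V\Big)ds+\frac12\sum_{k,m}\iint U_{km}\big(x_k(s)-x_m(s')\big)\,ds\,ds'$$
of a strong solution does not increase. The potentials are bounded, so with constants depending only on a bound for $E(0)$ we have
$$\|\partial q\|\le C,\qquad |\mathfrak f|\le C(1+|v|+|w|),\qquad |q(t,s)-q(t',s')|\le C\big(|t-t'|+|s-s'|\big)^{1/2} \tag{3.2}$$
for $|t-t'|\le1$. The second bound uses (2.6). The third follows from the first by averaging over an $s$-interval of length comparable to $|t-t'|$.

**Proposition 3.1.** *Each admissible datum has a unique maximal strong solution, defined on an interval $[0,T_*)$. If $T_*<\infty$, then $|\partial q|$ is unbounded. If $T<T_*$, then $q\in C^1([0,T]\times I)$ depends continuously on the datum in $H^2\times H^1$.*

**Proof.** We first remove the constraint $q\in M$ by Hamilton's reflection argument [18]. Let $\pi$ be the nearest-point projection of a tubular neighbourhood onto $M$, and let $\iota=2\pi-\mathrm{id}$. Extend $g$ as $\pi^*g+|d(\mathrm{id}-\pi)|^2$, and $h$ likewise. Compose $V$ and $x_k$ with $\pi$, and average an extension of $X$ over $\iota$.

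The extended problem is $\iota$-invariant, and $M$ is the fixed set of $\iota$. Once uniqueness is known, solutions with data in $TM$ therefore stay in $M$. Conversely, a solution in $M$ solves the extended problem, because its residual is $\iota$-invariant and so has no normal part.

In Euclidean coordinates, with $\sigma=h(q)w$, the extended problem is
$$g(q)v_t=\sigma_s+\mathcal N[q],\qquad \partial_t\big(h(q)^{-1}\sigma+X(q)\big)=v_s,\qquad q_t=v. \tag{3.3}$$
Here $\mathcal N$ consists of the forces and a quadratic polynomial in $\partial q$ with smooth coefficients. Put $\Delta=\|q-\tilde q\|_{H^1}+\|q_t-\tilde q_t\|$. By (2.6), $\|\mathcal N[q]-\mathcal N[\tilde q]\|\le C_R\Delta$ when $|\partial q|,|\partial\tilde q|\le R$.

Freeze $q=\bar q$ in $g,h,X,\mathcal N$, where $\bar q$ has the given data and $\partial^2\bar q\in C([0,T];L^2)$. This gives a linear system for $Y=(v,\sigma)$. Its generator has a fixed domain, the $H^1$ functions satisfying the boundary conditions. It is a bounded perturbation of an operator that is skew-adjoint for the weight $\operatorname{diag}(g,h^{-1})$, and this weight is Lipschitz in $t$. Hence Kato's theorem applies [19, Ch. 5, Theorem 5.3]: for a stable, strongly $C^1$ family of generators with fixed domain and a $C^1$ source, each datum in the domain has a unique classical solution.

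Suppose $|\partial\bar q|\le R$ and $\|\partial^2\bar q\|\le B$. The weighted $L^2$ identities for $Y$ and $Y_t$, together with the equations, give
$$\|Y\|+\|Y_t\|\le C_0+C_{R,B}\int_0^t\big(1+\|Y\|+\|Y_t\|\big)dt',\qquad \|Y_s\|\le C_R\big(1+\|Y\|+\|Y_t\|\big),$$
where $C_0$ depends only on the size of the datum. Moreover $q_s=h(\bar q)^{-1}\sigma+X(\bar q)$.

Choose $R=1+\sup|\partial q(0)|$, then $B$ large, then $T$ small. We obtain $\|\partial^2q\|\le B$ and $|\partial q(t)-\partial q(0)|\le CBt^{1/2}\le1$, so the map $\bar q\mapsto q$ preserves both bounds. In the equation for the difference of two images, the source is bounded in $L^2$ by $C_{R,B}$ times the distance $\Delta$ between the arguments. The map therefore contracts $\sup_t\Delta$ for small $T$, and its iterates converge to a strong solution.

For two solutions with $|\partial q|,|\partial\tilde q|\le R$, the same $L^2$ identity gives
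$$\Delta(t)\le C_R\Delta(0)+C_R\int_0^t\big(\Delta+\|q-\tilde q\|_\infty\|\partial^2\tilde q\|\big)dt'. \tag{3.4}$$
This proves uniqueness. Next take $\tilde q$ to be a time translate of $q$, pass to the limit in the difference quotient, and recover $q_{ss}$ from (3.3). The result is
$$\|\partial^2q(t)\|\le C+C_R\int_0^t\big(1+\|\partial^2q\|\big)dt',$$
so the solution continues as long as $|\partial q|$ is bounded. Finally, interpolation between this bound and (3.4) shows that solutions with nearby data remain close in $C^1$ as long as $|\partial\tilde q|\le\sup|\partial q|+1$. By continuity they do so on all of $[0,T]$. ∎

### 3.2 Equations along characteristics

Call a point of $M$ *regular* if the number of distinct eigenvalues of $H$ is constant near it. Near such a point the eigenvalues $c^2$ and their spectral projections are smooth. Let $\lambda_\alpha$ run through the distinct signed speeds $\pm c$, and let $P_\alpha$ be the projection belonging to $\lambda_\alpha^2$. Define
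$$u_\alpha=P_\alpha(v-\lambda_\alpha w),\qquad e_\alpha=|u_\alpha|^2,\qquad \rho_\alpha^2=\sum_{\beta\ne\alpha}e_\beta,\qquad b_\alpha=P_\alpha\operatorname{grad}\log|\lambda_\alpha|,$$
and put $|u|^2=\sum_\alpha e_\alpha$. Then
$$v=\frac12\sum_\alpha u_\alpha,\qquad w=-\sum_\alpha \frac{u_\alpha}{2\lambda_\alpha}.$$
Linear degeneracy means that $b_\alpha\equiv0$.

In the next two lemmas, $q$ takes values in a connected set of regular points that is compact modulo translations. The constants depend on this set and on a bound for the energy.

**Lemma 3.2.** *A strong solution satisfies*
$$(\nabla_t+\lambda_\alpha\nabla_s)u_\alpha=\tfrac12\langle b_\alpha,u_\alpha\rangle u_\alpha-\tfrac14|u_\alpha|^2b_\alpha+O\big((1+\rho_\alpha)(1+|u|)\big), \tag{3.5}$$
$$\partial_te_\alpha+\partial_s(\lambda_\alpha e_\alpha)=\mathcal R_\alpha,\qquad |\mathcal R_\alpha|\le C|u_\alpha|(1+\rho_\alpha)(1+|u|). \tag{3.6}$$

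**Proof.** Drop the index on $\lambda,P,b,\rho$ and write $D=\nabla_t+\lambda\nabla_s$. The vector
$$q_t+\lambda q_s=\tfrac12\sum_\beta(1-\lambda/\lambda_\beta)u_\beta+\lambda X$$
does not contain $u_\alpha$. Hence $D\lambda$ and $DP$ are $O(1+\rho)$. By (3.1),
$$D(v-\lambda w)=(H-\lambda^2)\nabla_sw+Q(w)+\mathfrak f+\lambda\nabla_vX-(D\lambda)w.$$
The projection $P$ annihilates the first term, and $w=-u_\alpha/(2\lambda)+O(\rho)$. Thus
$$Du_\alpha=\frac{PQ(u_\alpha)}{4\lambda^2}+O\big((1+\rho)(1+|u|)\big).$$
Differentiating $(H-\lambda^2)P=0$ gives $P(\nabla_ZH)P=d(\lambda^2)(Z)\,P$. It follows that
$$PQ(u_\alpha)=2\lambda^2\langle b,u_\alpha\rangle u_\alpha-\lambda^2|u_\alpha|^2b,$$
which proves (3.5).

The left side of (3.6) equals $2\langle u_\alpha,Du_\alpha\rangle+e_\alpha\partial_s\lambda$. The explicit terms of (3.5) contribute $\frac12\langle b,u_\alpha\rangle e_\alpha$. This cancels against $e_\alpha\partial_s\lambda$ up to the stated error, because
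$$\partial_s\lambda=d\lambda(w+X)=-\tfrac12\langle b,u_\alpha\rangle+O(1+\rho).\qquad\blacksquare$$

The right side of (3.5) is continuous, and the flow of $\dot y=\lambda_\alpha(q(t,y))$ is $C^1$. Thus (3.5) holds classically along every such curve, which we call an *$\alpha$-characteristic*.

### 3.3 Interaction of different waves

The source in (3.6) has no term cubic in $u_\alpha$, even when $b_\alpha\ne0$. This leads to an estimate that requires neither small data nor boundary conditions.

**Lemma 3.3.** *On a rectangle $[0,T]\times[s_1,s_2]$, every arc of an $\alpha$-characteristic satisfies*
$$\int\rho_\alpha^2(t,y(t))\,dt\le C. \tag{3.7}$$
*The constant also depends on $s_2-s_1$ and on an upper bound for $T$.*

**Proof.** Choose $\delta>0$ below all $|\lambda_\alpha|$ and all $|\lambda_\alpha-\lambda_\beta|$ with $\alpha\neq\beta$. Define the following integrals over the rectangle:
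$$\mathcal J=\sum_{\alpha\ne\beta}\iint e_\alpha e_\beta,\qquad \Theta=\sum_\alpha\iint|\mathcal R_\alpha|.$$
Both are finite. By (3.2), (3.6) and the Cauchy–Schwarz inequality, $\Theta\le C(1+\mathcal J^{1/2})$.

Let $y(t)$ be a $C^1$ arc in the rectangle with $|\dot y-\lambda_\beta|\ge\delta$. Set
$$n(t)=\frac1{s_2-s_1}\int_{s_1}^{s_2}\int_{s'}^{y(t)}e_\beta(t,s)\,ds\,ds'.$$
Then $|n|\le C$, and (3.6) gives
$$\dot n=(\dot y-\lambda_\beta)e_\beta(t,y)+O\Big(1+\int|\mathcal R_\beta|\,ds\Big).$$
Since $\dot y-\lambda_\beta$ has constant sign,
$$\int e_\beta(t,y(t))\,dt\le C(1+\Theta). \tag{3.8}$$
This applies to the two sides $s=s_1,s_2$, and to $\alpha$-characteristics when $\alpha\ne\beta$.

For $\alpha\ne\beta$, consider the bounded functional
$$\mathcal Q(t)=\iint_{s_1<s<s'<s_2}e_\alpha(t,s)e_\beta(t,s')\,ds\,ds'.$$
By (3.6),
$$\dot{\mathcal Q}=\int(\lambda_\beta-\lambda_\alpha)e_\alpha e_\beta\,ds+O\Big(e_\alpha(t,s_1)+e_\beta(t,s_2)+\int(|\mathcal R_\alpha|+|\mathcal R_\beta|)\,ds\Big).$$
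The factor $\lambda_\beta-\lambda_\alpha$ has constant sign. Integrating in time and using (3.8), we find
$$\delta\mathcal J\le C(1+\Theta)\le C(1+\mathcal J^{1/2}).$$
Thus $\mathcal J$ and $\Theta$ are bounded, and (3.8) gives (3.7). ∎

### 3.4 The regularity criterion

**Theorem 3.4.**

*(i) If every point of $M$ is regular and all $b_\alpha$ vanish, then $T_*=\infty$ for all admissible data.*

*(ii) Let $(q_0,v_0)$ be admissible. Suppose that for some interior $s_*$ the point $q_0(s_*)$ is regular, and that some $b_\alpha$ is nonzero there. Then for every $\varepsilon>0$ there is an admissible datum $(q_0,\tilde v_0)$ with $\|\tilde v_0-v_0\|<\varepsilon$ and $T_*<\varepsilon$. It is smooth if $(q_0,v_0)$ is smooth.*

*In particular, when the speeds have constant multiplicity, all strong solutions are global if and only if all $b_\alpha$ vanish.*

**Proof.** (i) Along an $\alpha$-characteristic, (3.5) gives
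$$\frac d{dt}\log(1+|u_\alpha|)\le C(1+\rho_\alpha^2).$$
Follow the characteristic backwards from any point. At a free or clamped end, continue with the opposite speed; the two amplitudes have the same norm there. On a closed strand, continue from the other end of $I$.

The path reaches $t=0$ after at most $2+T\max|\lambda_\alpha|/L$ arcs, and Lemma 3.3 applies to each arc. So $|\partial q|$ is bounded on bounded time intervals, and Proposition 3.1 gives $T_*=\infty$.

(ii) Fix a small compact neighbourhood of $q_0(s_*)$ consisting of regular points. On it, choose a smooth orthonormal frame of the range of $P_\alpha$, and use the frame to identify this range with $\mathbb R^d$. The derivative of the frame along an $\alpha$-characteristic is $O(1+\rho_\alpha)$. Hence (3.5) holds for the components of $u_\alpha$ with the ordinary derivative.

Put $b_*=b_\alpha(q_0(s_*))$. For small $\tau>0$, let $\mathbb B\subset\mathbb R^d$ be the closed ball with centre $\tau b_*/4$ and radius $\tau|b_*|/8$. Choose $\psi\in C_c^\infty(\mathbb R)$ with $\psi(0)=1$. For $a\in\mathbb B$, set
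$$v_0^a(s)=v_0(s)+\psi\Big(\frac{s-s_*}{\tau^3}\Big)\Big(\frac a{|a|^2}-u_\alpha(0,s_*)\Big).$$
Here $u_\alpha(0,s_*)$ is computed from the original datum, and the last factor is read in the frame at $q_0(s)$. Then $\|v_0^a-v_0\|^2\le C\tau$, so the energies are bounded uniformly in $a$ and $\tau$.

Suppose that all these data have $T_*>\tau$. By (3.2), for small $\tau$ their solutions map $[0,\tau]\times[s_1,s_2]$ into the chosen neighbourhood, where $[s_1,s_2]$ is a fixed small interval about $s_*$. The $\alpha$-characteristic from $(0,s_*)$ stays in this rectangle, so (3.7) holds with a uniform constant.

Along this characteristic put $z=u_\alpha/|u_\alpha|^2$, so that $z(0)=a$. The differential of the inversion is $|z|^2$ times a reflection, and it sends the explicit terms of (3.5) to $-b_\alpha/4$. Therefore
$$\dot z=-\tfrac14b_\alpha+O\big((1+\rho_\alpha)|z|+(1+\rho_\alpha)^2|z|^2\big).$$
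By (3.2), $|b_\alpha-b_*|\le Ct^{1/2}$. As long as $|z|\le\tau|b_*|$, estimate (3.7) and the Cauchy–Schwarz inequality give
$$\big|z(t)-a+\tfrac14tb_*\big|\le C\tau^{3/2}. \tag{3.9}$$
For small $\tau$ this implies $|z|\le\frac58\tau|b_*|+C\tau^{3/2}<\tau|b_*|$. So $z$ is defined on all of $[0,\tau]$, and (3.9) holds there.

The map $a\mapsto a-z(\tau)$ is continuous by Proposition 3.1. By (3.9), it sends $\mathbb B$ into itself when $\tau$ is small. Brouwer's theorem gives a fixed point, at which $z(\tau)=0$. This is impossible because $u_\alpha$ is finite. Hence some $a\in\mathbb B$ has $T_*\le\tau$. ∎

**Remark 3.5.** Part (i) includes systems with variable speeds. For any molecule, let $H=c_1(p)^2$ on the rigid motions of the whole cross-section, and let $H=c_2^2$ on their $g$-orthogonal complement. If $c_2$ is constant and $0<c_1<c_2$, then all $b_\alpha$ vanish. ♦

**Remark 3.6.** Constant multiplicity cannot be omitted from (i). On a torus, with no forces, take
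$$g=d\theta_1^2+d\theta_2^2,\qquad h=c(\theta_2)^2d\theta_1^2+c(\theta_1)^2d\theta_2^2,\qquad c(\theta)=2+\sin\theta.$$
All $b_\alpha$ vanish at regular points. However, solutions with $\theta_1=\theta_2$ obey the scalar equation of §1, and some of them break down. ♦

## 4 Application to multi-bouquets

### 4.1 Computation of derivatives of the wave speeds

We return to (2.3). Write $\mathfrak m_q=q^{-1}T_qM\subset\mathfrak g$, and let $\mathfrak m_q^\perp$ be its $\mathbb I_q$-orthogonal complement. We need two quantities that do not depend on $K$.

The first measures the curvature of the constraints. For a curve in $M$ through $q$ with body velocity $\xi(t)$ and $\xi(0)=\xi$, let $\mathrm{II}_q(\xi)$ be the component of $\dot\xi(0)$ in $\mathfrak m_q^\perp$. Up to the choice of complement, this is the second fundamental form of $M_0$ for a bi-invariant metric on $SO(3)^N$. It is quadratic in $\xi$.

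The second measures the variation of inertia. It is the cubic form
$$\mathcal C_q(\xi)=\frac d{dt}\Big|_{t=0}\mathbb I_{q\exp(t\xi)}(\xi,\xi),\qquad \xi\in\mathfrak m_q.$$

Let $c^2$ be a simple eigenvalue of $H$ at $q$, with unit eigenvector $\xi\in\mathfrak m_q$. Eigenvectors are critical points of the Rayleigh quotient. So, along the curve above, $c^2$ has the same derivative at $t=0$ as $K(\xi(t),\xi(t))/\mathbb I_{q(t)}(\xi(t),\xi(t))$. Since $(K-c^2\mathbb I_q)(\xi,\cdot)$ vanishes on $\mathfrak m_q$, we obtain
$$d(c^2)(q\xi)=2K\big(\xi,\mathrm{II}_q(\xi)\big)-c^2\,\mathcal C_q(\xi). \tag{4.1}$$

**Lemma 4.1.** *Suppose that $\mathrm{II}_q\ne0$ or $\mathcal C_q\ne0$. Then for Lebesgue-almost every $K$, the point $q$ is regular and all $b_\alpha(q)$ are nonzero.*

**Proof.** Write $K$ in blocks with respect to orthonormal bases of $\mathfrak m_q$ and $\mathfrak m_q^\perp$. The eigenvalues and eigenvectors of $H$ are those of $K_{11}$. For almost every $K_{11}$ the eigenvalues are simple, so $q$ is regular.

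The zero set of a nonzero homogeneous polynomial has measure zero on the unit sphere. Lebesgue measure on symmetric matrices is invariant under orthogonal conjugation. By Fubini's theorem, for almost every $K_{11}$ no eigenvector lies in that zero set.

If $\mathrm{II}_q=0$, apply this to $\mathcal C_q$ and use (4.1). Otherwise apply it to $|\mathrm{II}_q|^2$. For each eigenvector, (4.1) is then a nonconstant affine function of $K_{12}$, and so is nonzero for almost every $K_{12}$. ∎

### 4.2 Dynamics of two-bouquets

Take $N=2$ without loops, so that $\mathrm{II}=0$. Let $\eta$ be the position of the joint in the first bouquet, and put $p=p_2$ and $\mu=\sum_km_k\eta_{k2}$. The only part of $\mathbb I_q(\xi,\xi)$ that depends on $p$ is $2(\gamma+\omega_1\times\eta)\cdot p(\omega_2\times\mu)$. Since $\dot p=p\widehat\omega_2-\widehat\omega_1p$,
$$\mathcal C_q(\xi)=2(\gamma+\omega_1\times\eta)\cdot\big[(p\omega_2-\omega_1)\times p(\omega_2\times\mu)\big].$$
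If $\mu=0$, the speeds are constant and all strong solutions are global. If $\mu\ne0$, this cubic form is nonzero at every point. Lemma 4.1 and Theorem 3.4 then give breakdown for almost every $K$.

**Remark 4.2.** Exceptional stiffnesses do occur. Suppose that $\eta=0$ and $\sum_km_k\eta_{k1}=0$, and that $K$ is block diagonal with a scalar $\Gamma$-block. Both metrics are then invariant under the transitive action
$$(A_1,r,A_2)\mapsto(R_1A_1,\ R_2r+a,\ R_2A_2).$$
The speeds are therefore constant, even if $\mu\ne0$. ♦

## 5 Generalization to arbitrary molecules

**Definition 5.1.** A molecule is *balanced* if its bouquets can be partitioned into clusters $\kappa=1,2,\dots$, with the first bouquet in cluster 1, so that two conditions hold.

1. There are fixed $B_i\in SO(3)$, with $B_1=\mathrm{Id}$, such that $M_0$ consists exactly of the orientations $A_i=R_\kappa B_i$ for $i\in\kappa$, where the $R_\kappa\in SO(3)$ are arbitrary.

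2. With $\bar\eta_{k\kappa}=\sum_{i\in\kappa}B_i\eta_{ki}$,
$$\mu_\kappa:=\sum_km_k\bar\eta_{k\kappa}=0\quad(\kappa\ne1),\qquad J_{\kappa\kappa'}:=\sum_km_k\bar\eta_{k\kappa}\bar\eta_{k\kappa'}^T=0\quad(\kappa\ne\kappa').$$

**Theorem 5.2.** *Consider equations (2.7) with the Lagrangian (2.3). Fix any molecule, natural strain, potentials and solvent as in §2, and any of the boundary conditions of §3.1.*

*(a) If the molecule is balanced, then for every $K$ each admissible datum has a unique global strong solution. For bounded times and energies the solution map is Lipschitz in $H^1\times L^2$, so it extends uniquely by continuity to finite-energy data.*

*(b) If the molecule is not balanced, then for almost every $K$ the following holds. For each $\varepsilon>0$, the data with $T_*<\varepsilon$ are dense among admissible data in the $H^1\times L^2$ norm. Their solutions have bounded energy and are Hölder continuous with exponent $1/2$ up to time $T_*$, but $|q_t|+|q_s|$ is unbounded.*

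### 5.1 Unbalanced molecules

**Lemma 5.3.** *If $\mathrm{II}$ and $\mathcal C$ vanish identically on $M$, the molecule is balanced.*

**Proof.** Choose $B\in M_0$ with $B_1=\mathrm{Id}$. Then $M_0B^{-1}$ is a complete connected totally geodesic submanifold of $SO(3)^N$ through the identity. Such a submanifold equals $\exp\mathfrak t$, where its tangent space $\mathfrak t$ satisfies $[\mathfrak t,[\mathfrak t,\mathfrak t]]\subset\mathfrak t$ [20, Ch. IV, §7].

Identify $\mathfrak{so}(3)^N$ with $\mathbb R^3\otimes\mathbb R^N$. The bracket is
$$[W\otimes y,W'\otimes y']=(W\times W')\otimes yy',$$
where $yy'$ is the componentwise product. Since $M_0$ is invariant under simultaneous rotations, $\mathfrak t$ contains $\mathbb R^3\otimes\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. So $\mathfrak t$ is invariant under all the operators $\widehat W\widehat W'\otimes\mathrm{Id}$.

The matrices $\widehat W\widehat W'=W'W^T-(W\cdot W')\mathrm{Id}$ span all $3\times3$ matrices. It follows that $\mathfrak t=\mathbb R^3\otimes\mathfrak a$ for a subspace $\mathfrak a$ containing $\mathbf 1$. The bracket $[W\otimes y,[W'\otimes y',W''\otimes\mathbf 1]]$ shows that $\mathfrak a$ is closed under products. A unital subalgebra of $\mathbb R^N$ consists of the vectors that are constant on the blocks of a partition. This proves the first condition of Definition 5.1.

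The kinetic energy is now
$$\frac12\sum_km_k|\dot r|^2+\sum_\kappa\dot r\cdot\dot R_\kappa\mu_\kappa+\frac12\sum_{\kappa,\kappa'}\operatorname{tr}\big(\dot R_\kappa J_{\kappa\kappa'}\dot R_{\kappa'}^T\big). \tag{5.1}$$
Because $\mathcal C\equiv0$, it is constant along each curve $q\exp(t\xi)$ in $M$. The terms with $\kappa=\kappa'$ are always constant on such curves.

First let $\dot r$ be constant, and rotate only one cluster $\kappa\ne1$, with angular velocity $W$. Differentiating (5.1) gives $\dot r\cdot\widehat W^2R_\kappa\mu_\kappa=0$ for all $\dot r$ and $W$. Hence $\mu_\kappa=0$.

Next let $\dot r=0$, and rotate two clusters $\kappa\ne\kappa'$ with angular velocities $W$ and $W'$. Put $Z=R_\kappa J_{\kappa\kappa'}R_{\kappa'}^T$. The part of the derivative of (5.1) that is linear in $W'$ gives
$$\operatorname{tr}\big(\widehat W^2Z\widehat W'^T\big)=0.$$
Sum over an orthonormal basis of vectors $W$, for which $\sum\widehat W^2=-2\,\mathrm{Id}$. We find that $Z$ is symmetric for every $R_\kappa$. Since rotations span all $3\times3$ matrices, $J_{\kappa\kappa'}=0$. ∎

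**Proof of Theorem 5.2(b).** By Lemma 5.3, the pair $(\mathrm{II},\mathcal C)$ does not vanish identically. It is real-analytic and $M$ is connected, so it is nonzero on a dense set. Apply Lemma 4.1 at each point of a countable dense subset of this set. For almost every $K$, the regular points with some $b_\alpha\ne0$ are then dense in $M$.

An arbitrarily small change of an admissible datum, supported in the interior of $I$, makes $q_0$ pass through one of these points. Theorem 3.4(ii) now gives the density statement. The behaviour at $T_*$ follows from (3.2) and Proposition 3.1. ∎

### 5.2 Balanced molecules

**Proof of Theorem 5.2(a).** The subgroup of $G$ in which all bouquets of a cluster have the same orientation acts transitively on $M$ from the left. It preserves $h$, and by (5.1) and the balance conditions it also preserves $g$. So the speeds are constant, and Theorem 3.4(i) gives global existence.

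For the Lipschitz bound we use Tartar's bilinear estimate, as in [8]. The space $\mathfrak m_q$ is now a fixed subalgebra on which $\mathbb I_q=\mathbb I$ is constant. In the left trivialization, the quadratic terms of the equations for $v$ and $w$ are
$$\mathbb I^{-1}\big(\operatorname{ad}_v^*\mathbb Iv-\operatorname{ad}_w^*Kw\big)\qquad\text{and}\qquad[w,v].$$
They vanish when only one $u_\beta$ is nonzero, since then $v=-\lambda_\beta w$ and $Kw=\lambda_\beta^2\mathbb Iw$ on $\mathfrak m_q$. They are therefore sums of bilinear terms in pairs $(u_\alpha,u_\beta)$ with $\alpha\ne\beta$.

On an interval $[t_0,t_0+\tau]$ with $\tau\le1$, put
$$\|u\|_*=\|u(t_0)\|+\sum_\alpha\int\|(\partial_t+\lambda_\alpha\partial_s)u_\alpha\|\,dt.$$
The bound on $\mathcal J$ in Lemma 3.3 gives $\|u\|_*\le C$. Integration along reflected characteristics gives $|u_\alpha(t,s)|\le\mathcal U_\alpha(s-\lambda_\alpha t)$, where $\mathcal U_\alpha$ is $2L$-periodic and has $L^2$ norm at most $C\|u\|_*$ over a period.

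The same majorization holds for the difference $d=u-\tilde u$ of two solutions. Using $s-\lambda_\alpha t$ and $s-\lambda_\beta t$ as variables, we get
$$\iint\big(|u_\alpha|^2+|\tilde u_\alpha|^2\big)|d_\beta|^2\,ds\,dt\le C\|d\|_*^2\qquad(\alpha\ne\beta).$$

From $q_s=q\Xi$ and the energy bound,
$$\|q-\tilde q\|_\infty\le C\|q-\tilde q\|_{W^{1,1}}\le C\big(\|q-\tilde q\|+\|d\|\big).$$
Thus $\Delta$ is comparable to $\|q-\tilde q\|+\|d\|$. By (2.6), the remaining terms of the equation for $d$ have $L^2$ norm at most $C\Delta$. Altogether,
$$\sup_t\|q-\tilde q\|+\|d\|_*\le C\Delta(t_0)+C\tau^{1/2}\Big(\sup_t\|q-\tilde q\|+\|d\|_*\Big).$$
For small $\tau$, depending only on the energy bound, the last term can be absorbed. This gives $\sup_t\Delta\le C\Delta(t_0)$, and iteration over successive intervals completes the proof. ∎

### 5.3 Trees and rings

For a tree with free ball joints, each cluster is a single bouquet. If bouquet $i$ is an ancestor of bouquet $j$, then $\eta_{ki}$ equals one vector $d_{ij}$ for all $k$ with $\eta_{kj}\ne0$. Hence $J_{ij}=d_{ij}\mu_j^T$. If neither is an ancestor of the other, then $J_{ij}=0$. A tree is therefore balanced exactly when
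$$\sum_km_k\eta_{ki}=0,\qquad i=2,\dots,N.$$
This is the condition stated in §1. In the language of multibody dynamics [21], each joint lies at the barycentre of its augmented body. The condition is empty for $N=1$, so Hookean charged strands with the forces (2.5) are always globally solvable. It fails whenever a terminal branch lies entirely on one side of its joint.

A molecule with a single loop of distinct ball joints, and no other constraint, is never balanced. A bouquet of the loop can turn by itself about the line through its two joints, but about no other axis. This contradicts the first condition of Definition 5.1.

## 6 Conclusion

We have extended the exact geometric equations of dendronized polymers to closed loops and to solvent friction. For Hookean elasticity we have also classified the globally solvable molecules, up to a null set of stiffnesses that cannot in general be removed. Formula (4.1) identifies the two causes of breakdown: curvature of the constraints, and dependence of the inertia on the conformation. Branches that grow outwards from their joints have the second feature, and neither the solvent nor the smooth nonlocal forces prevent the resulting singularities.

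The classification assumes smooth constraint manifolds, softened pair potentials, charges fixed in the material, and no internal viscosity. We have not continued solutions past breakdown. For the scalar equation this is done in [11], and Theorem 5.2 shows that a similar theory, or an additional regularizing mechanism, is needed to follow general motions of an unbalanced molecule.
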